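\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{natbib}
\usepackage[letterpaper, margin=1in]{geometry}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\E}{{\mathbb{E}}}

\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Short proofs of the nearly tight bounds on tri-colored sum-free sets in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of triples $(a_i,b_i,c_i)$ in an abelian group is tri-colored sum-free if
$a_i+b_j+c_k$ vanishes exactly when $i=j=k$. Kleinberg showed that the largest such family
in $\F_2^n$ has at most $6\binom{n}{\floor{n/3}}$ members and, for large $n$, more than
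$\binom{n}{\floor{n/3}}\cdot 2^{-\sqrt{16n/3}}$. We give short, self-contained proofs of both
bounds. The upper bound follows from one dimension count and the identity $\lambda^2=\lambda$
in $\F_2$, without slice rank. The lower bound follows from one Gaussian random matrix and the
parallelogram law, without progression-free sets.
\end{abstract}

\section{Introduction} \label{sec:intro}

The polynomial method of \citet{clp} and \citet{eg} shows that progression-free subsets of
$(\mathbb{Z}/4\mathbb{Z})^n$ and of $\F_p^n$, for odd $p$, have exponentially small density.
\citet{blasiak} observed that the method also bounds the following more general objects, which
remain interesting in characteristic 2.

\begin{definition} \label{def:tcsfs}
Triples $(a_1,b_1,c_1),\ldots,(a_m,b_m,c_m)$ of elements of an abelian group form a
\emph{tri-colored sum-free set} of size $m$ if, for all indices $i,j,k$,
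\[
  a_i+b_j+c_k=0 \iff i=j=k.
\]
\end{definition}

\citet{kleinberg} proved that for these objects the method is sharp in $\F_2^n$ up to a
subexponential factor. Writing $m(n)$ for the maximum size of a tri-colored sum-free set in
$\F_2^n$, his theorem is
\begin{equation} \label{eq:main}
  \binom{n}{\floor{n/3}}\cdot 2^{-\sqrt{16n/3}} \;<\; m(n) \;\le\; 6\binom{n}{\floor{n/3}},
\end{equation}
where the left inequality holds for all sufficiently large $n$. This note reproves both
inequalities, along with his upper bound for $\F_p^n$.

The shortest earlier proofs of the upper bound that we know are due to \citet{tao} and
\citet{petrov}. Each pairs a degree count with a separate lemma about diagonal trilinear forms.
Tao computes their slice rank. Petrov, following a suggestion of Bogdanov, matches the first
nonzero position of one vector with the last nonzero position of another. We use Petrov's space
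of weights annihilating low-degree polynomials, but we put the same weights on two variables and
leave the third free. In characteristic 2 the weights can then be read off from the resulting
polynomial, and the lemma is not needed.

The larger saving is in the lower bound. The known proof has two stages. The first constructs a
dense progression-free subset of a cyclic group. The second hashes triples into that group at
random and deletes collisions, as in \citet{cw}; see \citet{fu} and \citet{kss}. The set of
\citet{behrend} is slightly too small to give~\eqref{eq:main}, so Kleinberg invokes the theorem of
\citet{elkin}, whose short proof by \citet{gw} has its own round of randomization and deletion.
We replace both stages with a single random linear map into Euclidean space. The starting family
of triples and the deletion of collisions are those of Coppersmith and Winograd. Thin spherical
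shells and the parallelogram law are used as by Behrend, Elkin, and Green and Wolf, and quadratic
weights that isolate a matching also appear in \citet{strassen}. What is different here is that
the geometry is applied directly to the triples, with no modular reduction. This leaves enough
room to ignore all polynomial factors, and it lowers the constant $\sqrt{16/3}\approx 2.31$ in the
exponent to $9/4$. That constant is not a record: the two-stage proof gives about $2.18$ and
$2.13$ when supplied with the more intricate progression-free sets of \citet{ehps} and
\citet{er}.

\section{Upper Bound} \label{sec:ub}

Kleinberg states his bound for $\F_p^n$ in the following terms.

\begin{definition} \label{def:pms}
A sequence of pairs $(a_i,b_i)$ in an abelian group is \emph{perfectly matched} if
$a_i+b_i=a_j+b_k$ implies $j=k$. Its \emph{target set} consists of the sums $a_i+b_i$.
\end{definition}

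Given such a sequence, keep one index for each element of the target set and put
$c_i=-a_i-b_i$. If $a_j+b_k+c_i=0$ for three retained indices, then $j=k$, so $i$ and $j$ have
the same target and $i=j$. Every target set therefore has the same size as some tri-colored
sum-free set, and the second assertion below follows from the first.

\begin{theorem} \label{thm:ub}
Let $p$ be prime and $d=\floor{(p-1)n/3}$. Let $L$ be the space of polynomials in $n$ variables
over $\F_p$ with degree less than $p$ in each variable and total degree at most $d$. A tri-colored
sum-free set in $\F_p^n$ has size at most $3\dim L$. The same bound holds for the target set of a
perfectly matched sequence in $\F_p^n$.
\end{theorem}

\begin{proof}
Let $\{(a_i,b_i,c_i)\}_{i=1}^m$ be tri-colored sum-free. The polynomial
\[
  F(x,y,z)=\prod_{s=1}^n \bigl(1-(x_s+y_s+z_s)^{p-1}\bigr)
\]
equals $1$ when $x+y+z=0$ and vanishes elsewhere. It has degree less than $p$ in each variable and
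total degree less than $3(d+1)$. The space
\[
  U=\Bigl\{\lambda\in\F_p^m \;:\; \sum_i \lambda_i f(a_i)=\sum_i \lambda_i f(b_i)=0
  \text{ for all } f\in L\Bigr\}
\]
has dimension at least $m-2\dim L$, so it suffices to show that $\dim U\le\dim L$. For
$\lambda\in U$ put
\[
  P_\lambda(z)=\sum_{i,j}\lambda_i\lambda_j\,F(a_i,b_j,z).
\]
A monomial $x^\alpha y^\beta z^\gamma$ of $F$ contributes a multiple of
$\bigl(\sum_i\lambda_i a_i^\alpha\bigr)\bigl(\sum_j\lambda_j b_j^\beta\bigr)z^\gamma$. This is zero
unless $x^\alpha$ and $y^\beta$ both have degree greater than $d$, and then $z^\gamma$ has degree
at most $d$. Hence $P_\lambda\in L$. Moreover, by Definition~\ref{def:tcsfs},
\[
  P_\lambda(c_k)=\lambda_k^2 \qquad (1\le k\le m).
\]
If $p=2$ then $\lambda_k^2=\lambda_k$, so $\lambda\mapsto P_\lambda$ is one-to-one and
$|U|\le|L|$, as required.

For general $p$, take a basis of $U$ in echelon form. Squaring every entry preserves echelon form,
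so the corresponding polynomials $P_\lambda\in L$ are linearly independent.
\end{proof}

For $p=2$ we have $d=\floor{n/3}$, and $\binom{n}{j-1}<\frac12\binom nj$ whenever $1\le j\le d$.
Thus $\dim L=\sum_{j\le d}\binom nj<2\binom nd$, which gives the right inequality
in~\eqref{eq:main}.

\section{Lower Bound} \label{sec:lb}

Since $9/4<\sqrt{16/3}$, the next theorem implies the left inequality in~\eqref{eq:main}.
Throughout this section $n$ is sufficiently large and implied constants are absolute.

\begin{theorem} \label{thm:lb}
There is a tri-colored sum-free set in $\F_2^n$ of size
$\Omega\bigl(n^{-2}\,2^{-9\sqrt n/4}\bigr)\cdot\binom{n}{\floor{n/3}}$.
\end{theorem}

Put $k=\floor{n/3}$ and regard $\F_2^{3k}$ as a subspace of $\F_2^n$. Let $X$ be the set of
triples $(a,b,c)$ of vectors in $\{0,1\}^{3k}$, of Hamming weights $k$, $k$ and $2k$, such that
$a+b=c$ and the first coordinate of $a$ is $1$. With these weights, the equation $a+b=c$ means the
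same over $\F_2$ as over $\R$, because in both cases $a$ and $b$ must have disjoint supports. We
have $|X|=\frac13\binom{3k}{k}\binom{2k}{k}$. Two distinct members of $X$ are \emph{neighbors} if
they have the same first, second or third vector.

Set
\[
  r=\ceil{2\sqrt n\,},\qquad K=\binom{2k}{k}\,2^{5r/8},\qquad v=\frac{1}{100K},
\]
and let $\rho$ be the radius of a Euclidean ball in $\R^r$ of volume $(2\pi)^{r/2}v$. This ball
lies between cubes of sides $2\rho/\sqrt r$ and $2\rho$, so
$v^{1/r}\le\rho\le2\sqrt r\,v^{1/r}$. As $v^{1/r}=\Theta(2^{-\sqrt n/3})$, we obtain
\begin{equation} \label{eq:rho}
  \rho=\Omega\bigl(2^{-\sqrt n/3}\bigr) \qquad\text{and}\qquad \rho\le1.
\end{equation}
Given a real $r\times3k$ matrix $G$, call a triple $(a,b,c)\in X$ \emph{good} if
\begin{enumerate}
\item[(i)] $\norm{G(a-b)}\le\rho$ and $\norm{Gc}^2\le2r$;
\item[(ii)] $\norm{G(a'-b')}>(1+1/r)\rho$ for every neighbor $(a',b',c')$ of $(a,b,c)$.
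\end{enumerate}
Put $\eta=\rho^2/(2r)$, and give each good triple the \emph{label}
$\bigl(\floor{\norm{Ga}^2/\eta},\,\floor{\norm{Gb}^2/\eta}\bigr)$. We show that each label class
is tri-colored sum-free, that there are few labels, and that some $G$ has many good triples.

\paragraph{Each label class is tri-colored sum-free.}
Every triple in $X$ sums to zero over $\F_2$. Conversely, suppose that $(a,b,c)$, $(a',b',c')$ and
$(a'',b'',c'')$ are good triples with the same label, and that $a+b'+c''=0$ over $\F_2$. Then
$(a,b',c'')\in X$, so $Ga+Gb'=Ga''+Gb''$. Applying the parallelogram law
$\norm{x-y}^2=2\norm x^2+2\norm y^2-\norm{x+y}^2$ to both pairs and subtracting gives
\begin{align*}
  \norm{G(a-b')}^2
  &=\norm{G(a''-b'')}^2+2\bigl(\norm{Ga}^2-\norm{Ga''}^2\bigr)
     +2\bigl(\norm{Gb'}^2-\norm{Gb''}^2\bigr)\\
  &\le\rho^2+4\eta\;\le\;(1+1/r)^2\rho^2.
\end{align*}
By (ii), the triple $(a,b',c'')$ is not a neighbor of any good triple. It shares a vector with each
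of the three given triples, so it equals all three.

\paragraph{There are few labels.}
By (i), a good triple satisfies
\[
  \norm{Ga}\le\tfrac12\bigl(\norm{Gc}+\rho\bigr)\le\sqrt{2r},
  \qquad
  \bigl|\norm{Ga}^2-\norm{Gb}^2\bigr|=\bigl|\langle G(a-b),Gc\rangle\bigr|\le\rho\sqrt{2r}.
\]
So the first entry of a label takes $O(r^2/\rho^2)$ values, and for each of them the second takes
$O(r^2/\rho)$ values. By~\eqref{eq:rho}, the number of labels is
\begin{equation} \label{eq:labels}
  O\bigl(r^4\rho^{-3}\bigr)=O\bigl(n^2\,2^{\sqrt n}\bigr).
\end{equation}

\paragraph{Some matrix has many good triples.}
Let the entries of $G$ be independent normal variables with mean $0$ and variance $1/(2k)$. If
$u,u'\in\R^{3k}$ have squared length $2k$, then $Gu$ and $Gu'$ are standard Gaussian vectors in
$\R^r$, and corresponding coordinates have correlation $\theta=\langle u,u'\rangle/(2k)$. The two
vectors are independent if $\theta=0$, and their joint density is at most
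$(2\pi)^{-r}(1-\theta^2)^{-r/2}$ if $|\theta|<1$.

Fix $t=(a,b,c)\in X$. The first inequality in (i) has probability at least
$e^{-\rho^2/2}v\ge v/2$. The second has probability at least $1/2$ by Markov's inequality, since
$\E\norm{Gc}^2=r$. The vectors $a-b$ and $c$ are orthogonal, so these events are independent and
(i) holds with probability at least $v/4$.

For a neighbor $t'=(a',b',c')$ of $t$, let $\theta(t')=\langle a-b,\,a'-b'\rangle/(2k)$. The
vectors $a-b$ and $a'-b'$ are distinct and both have first coordinate $1$, so $|\theta(t')|<1$. By
the density bound and $(1+1/r)^r<3$,
\begin{equation} \label{eq:pair}
  \Pr\Bigl[\,\norm{G(a-b)}\le\rho \text{ and } \norm{G(a'-b')}\le(1+1/r)\rho\,\Bigr]
  \le 3v^2\bigl(1-\theta(t')^2\bigr)^{-r/2}.
\end{equation}
We claim that, summing over all neighbors of $t$,
\begin{equation} \label{eq:sum}
  \sum_{t'}\bigl(1-\theta(t')^2\bigr)^{-r/2}\le4K.
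\end{equation}
There are three kinds of neighbor, and each is specified by choosing $k$ out of $2k$ available
coordinates:
\[
  \begin{array}{llll}
    a'=a: & \text{choose $b'$ disjoint from $a$,} & j=\langle b,b'\rangle, & \theta=(k+j)/(2k);\\[2pt]
    b'=b: & \text{choose $a'$ disjoint from $b$,} & j=\langle a,a'\rangle, & \theta=(k+j)/(2k);\\[2pt]
    c'=c: & \text{choose $a'$ inside $c$,}        & j=\langle a,a'\rangle, & \theta=(2j-k)/k.
  \end{array}
\]
Each kind has at most $\binom{2k}{k}$ members, of which at most $\binom kj^2$ have overlap $j$. If
$|j-k/2|\le k/50$, then $|\theta|\le0.76$ and $1-\theta^2\ge0.4224>2^{-5/4}$. These neighbors
contribute at most $3\binom{2k}{k}2^{5r/8}=3K$ to~\eqref{eq:sum}. For the other values of $j$, the
Chernoff bound gives $\sum_{|j-k/2|>k/50}\binom kj\le2^{k+1}e^{-k/1250}$, so there are at most
$3\cdot4^{k+1}e^{-k/625}$ remaining neighbors. Each contributes at most $(2k)^{r/2}=e^{o(k)}$,
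because $\theta$ is a multiple of $1/(2k)$ and hence $1-\theta^2\ge1-|\theta|\ge1/(2k)$. Their total
contribution is $4^ke^{-\Omega(k)}\le K$, which proves~\eqref{eq:sum}.

By~\eqref{eq:pair}, \eqref{eq:sum} and the union bound, $t$ is good with probability at least
$v/4-12Kv^2>v/8$. Some $G$ therefore has at least
\[
  \frac{v\,|X|}{8}=\frac{1}{2400}\,2^{-5r/8}\binom{3k}{k}
  =\Omega\bigl(2^{-5\sqrt n/4}\bigr)\cdot\binom nk
\]
good triples, where we used $\binom nk\le(3/2)^2\binom{3k}{k}$. Dividing by the number of
labels~\eqref{eq:labels}, we find that the largest label class has size
$\Omega\bigl(n^{-2}\,2^{-9\sqrt n/4}\bigr)\cdot\binom nk$. This proves Theorem~\ref{thm:lb}. \qed

\end{document}
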